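\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{thmblank}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\up}{\underline{p}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[A short proof of Witt--GR vanishing]{A short proof of Grauert--Riemenschneider vanishing for Witt canonical sheaves}
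\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baudin's Grauert--Riemenschneider theorem for Witt canonical sheaves. It uses the classical de Rham--Witt complex, alterations and Serre vanishing, and needs neither rigid cohomology nor arithmetic $\mathcal D$--modules. It also gives the finite level form of the theorem in every dimension, with no condition on the singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

If $\pi\colon Y\to X$ is a resolution of a complex variety, then $R^i\pi_*\omega_Y=0$ for $i>0$ by the Grauert--Riemenschneider (GR) theorem \cite{GR70}. In characteristic $p$ there are counterexamples, obtained from cones over varieties on which Kodaira vanishing fails \cite{HK15}. The work of Blickle--Esnault \cite{BE08} and Chatzistamatiou--R\"ulling \cite{CR12} suggested a remedy: replace $\omega_Y$ by the last term $W\omega_Y=\varprojlim W_n\omega_Y$ of the de Rham--Witt complex, and disregard bounded torsion. Baudin showed that this works.

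\begin{thmblank}[{\cite[Theorem A]{Bau26}}]
Let $\pi\colon Y\to X$ be a proper birational morphism of varieties over a perfect field, with $Y$ smooth, and let $i>0$. Then $R^i\pi_*W\omega_{Y,\bQ}=0$, which means that a power of $p$ kills $R^i\pi_*W\omega_Y$. If $\dim Y\le 3$, or if $X$ is projective with isolated singularities, then one power of $p$ kills the sheaves $R^i\pi_*W_n\omega_Y$ for all $n$.
\end{thmblank}

Baudin calls the first conclusion $\bQ_p$--GR vanishing and the second Witt--GR vanishing. He deduces both from a Witt vector form of Kawamata--Viehweg vanishing. That result rests on Artin vanishing for arithmetic $\mathcal D$--modules, their comparison with rigid cohomology, descent and Poincar\'e duality for rigid cohomology, and the comparison theorem of \cite{BBE07}. To pass to higher direct images, he then uses the finite length of Witt--Cartier crystals for the first conclusion, and known cases of coherent GR vanishing for the second.

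We give a direct proof that needs none of these results. It also removes the additional hypotheses.

\begin{thmletter}\label{main}
Let $\pi\colon Y\to X$ be an alteration of varieties over a perfect field of characteristic $p>0$ (for instance a proper birational morphism), with $Y$ smooth. Then there is an integer $e>0$ such that
\[
p^e\cdot R^i\pi_*W_n\omega_Y=0\qquad\text{and}\qquad p^e\cdot R^i\pi_*W\omega_Y=0
\]
for all $i>0$ and $n\ge1$.
\end{thmletter}

As far as we know, the statement for $W_n\omega_Y$ is new in this generality. In place of Kawamata--Viehweg vanishing, which we neither use nor reprove, we establish the following estimate for the Cartier operator $C$.

\begin{thmletter}\label{estimate}
In Theorem \ref{main}, suppose that $X$ is affine and $Y$ is quasi--projective. Then there is an integer $c\geq 0$ such that the map
\[
p^cC^r\colon H^i(Y,W_n\omega_Y[p^r])\longrightarrow H^i(Y,W_n\omega_Y)
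\]
is zero for all $i>0$ and $n,r\ge1$.
\end{thmletter}

\subsection{First applications}

In \cite[Theorem 5.1.4]{Bau26}, the equivalence of $W\cO$--rational, Witt--rational and Witt--pseudo--rational singularities is proved in dimension at most three; see also \cite[Remark 3.6]{BBP26}. The bound on the dimension enters only through Witt--GR vanishing. With Theorem \ref{main} as input, Baudin's arguments therefore give this equivalence in every dimension. The same goes for the Witt--rationality of $F$--rational singularities \cite[Theorem 5.2.4]{Bau26}.

\subsection{Ideas from the proof}

By duality, Theorem \ref{estimate} says roughly that Frobenius has slopes $\geq 1$ on $H^j_Z(Y,W_n\cO_Y)$, where $Z$ is a closed fibre and $j<\dim Y$. Three observations prove this.
\begin{enumerate}
\item The $r$-th Frobenius image of a Witt vector is closed modulo $p^r$. Hence the $r$-th Frobenius image of a class lifts to the de Rham--Witt complex modulo $p^r$.
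\item As $\pi$ is generically finite and $X$ is affine, there is an effective divisor $E$ with $-E$ ample. By Serre vanishing, the lifted class dies once we allow poles of a fixed order along $E$.
\item After an alteration, $E$ has normal crossings support. Poles of a fixed order are then as good as logarithmic poles, up to bounded torsion. Logarithmic poles do not change the term of degree zero, so the Frobenius image was killed by a bounded power of $p$, modulo $p^r$, to begin with.
\end{enumerate}
Theorem \ref{main} then follows by Noetherian induction on the support of $p^eR^i\pi_*\varinjlim W_n\omega_Y$.

Several of these ideas have precedents. Playing Serre vanishing against the de Rham complex goes back to Raynaud's proof of Kodaira vanishing in \cite{DI87}. Tanaka \cite{Tan22} observed that Serre vanishing for Teichm\"uller twists of Witt sheaves is uniform in $n$. Step (3) is a Witt form of \cite[\S2]{EV92}, and we prove it by a weight decomposition, as in \cite{Ill79,DLZ11}. The slope bound is an analogue of the one used by Esnault \cite{Esn03} for rigid cohomology with supports. The Noetherian induction is modelled on Gabber's \cite[Lemma 13.1]{Gab04}. From \cite{Bau26} we take the use of alterations with traces, and the idea of studying $W\omega_Y/p^n$ through the Cartier operator. No result of that paper is used in our proofs.

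\subsection{Notations}

\begin{itemize}
\item We work over a perfect field $k$ of characteristic $p>0$. Varieties are connected, separated and of finite type over $k$. Alterations are proper, surjective and generically finite. The letter $N$ stands for $\dim Y$.
\item We write $\Fr$ for the absolute Frobenius, $\sigma$ for the endomorphism of $W_n\cO$ that it induces, and $[f]$ for a Teichm\"uller lift.
\item The kernel of an endomorphism $u$ of $\cF$ is $\cF[u]$. The cokernel of $p^r$ is $\cF/p^r$; for a complex, it is taken term by term.
\item If $E$ is a Cartier divisor with local equation $f$, then $W_n\cO(E)$ is the invertible module $[f]^{-1}W_n\cO$. For a $W_n\cO$--module $\cF$ we put $\cF(E)=\cF\otimes W_n\cO(E)$.
\end{itemize}

\section{Preliminaries on the de Rham--Witt complex}

In this section $Y$ is a smooth variety.

\subsection{Operators and filtrations}

The de Rham--Witt complex $W_n\Omega^\bullet_Y$ consists of coherent $W_n\cO_Y$--modules in degrees $0,\dots,N$, and $W_n\omega_Y=W_n\Omega^N_Y$. It has operators $R,F,V$ with $FV=VF=p$, $FdV=d$ and $dF=pFd$. We use the following facts from \cite{Ill79}.
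\begin{enumerate}
\item[(W1)] We have $W_n\Omega^\bullet=W\Omega^\bullet/(V^nW\Omega^\bullet+dV^nW\Omega^{\bullet})$, and $F$ is bijective on $W\omega$ (I.3.31, I.3.7).
\item[(W2)] Multiplication by $p$ on $W_{n+1}\Omega^a$ is $\up\circ R$ for an injective map $\up\colon W_n\Omega^a\to W_{n+1}\Omega^a$ (I.3.4).
\item[(W3)] The maps $V^s$ and $dV^s$ exhibit $\ker(W_{s+1}\Omega^a\to W_s\Omega^a)$ as an extension of $(\Fr^s_*\Omega^{a-1})/Z_s$ by $(\Fr^s_*\Omega^a)/B_s$ (I.3.8, I.3.9). Here $B_s\subseteq Z_s$ are the iterated boundaries and cycles (0.2.2).
\item[(W4)] If $T_0\to T$ is an \'etale map of $k$--algebras, then $W_nT_0\to W_nT$ is \'etale, $\sigma$ induces an isomorphism $W_nT\otimes_{W_nT_0,\sigma}W_nT_0\cong W_nT$, and $W_n\Omega^a_T=W_nT\otimes_{W_nT_0}W_n\Omega^a_{T_0}$ (0.1.5, I.1.14).
\end{enumerate}

\begin{lem}\label{cartier}
There are surjections $C\colon W_n\omega_Y\to W_n\omega_Y$ which commute with $R$, $F$ and $\up$, and which satisfy $CF=R$ and $C(\sigma(a)\eta)=aC(\eta)$. Moreover, the following sequences are exact:
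\begin{equation}\label{ses}
0\to W_n\omega_Y\xrightarrow{\ \up^m\ }W_{n+m}\omega_Y\xrightarrow{\ F^n\ }W_m\omega_Y\to0 .
\end{equation}
\end{lem}

\begin{proof}
Set $C=F^{-1}$ on $W\omega$, and $B=dW\Omega^{N-1}$. Then $V=pC$ on $W\omega$, and $dV=Cd$ on $W\Omega^{N-1}$. So $CB\subseteq B$ and $W_n\omega=W\omega/(p^nW\omega+C^nB)$. Hence $C$ descends to $W_n\omega$, with the stated properties. The kernel of $F^n$ in \eqref{ses} is the image of $C^n(p^mW\omega+C^mB)=p^mW\omega+C^{n+m}B$. This image is $p^mW_{n+m}\omega$, and (W2) finishes the proof.
\end{proof}

Put $B^a=\operatorname{im}(d\colon\Fr_*\Omega_Y^{a-1}\to\Fr_*\Omega_Y^a)$. The finitely many vector bundles $\Omega^a_Y$ and $B^a$ will be called the \emph{basic bundles}.

\begin{lem}\label{filtration}
Each of the $W_n\cO_Y$--modules $W_n\Omega^a_Y$ and $W_n\cO_Y/p^r$ has a finite filtration whose quotients have the form $\Fr^s_*\cE$, with $s\geq 0$ and $\cE$ a basic bundle.
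\end{lem}

\begin{proof}
The iterated Cartier operator gives $Z_s/B_s\cong\Omega^a$ and, for the cycles inside $\Fr^s_*\Omega^a$, $Z_u/Z_{u+1}\cong\Fr_*^{s-u-1}B^{a+1}$ for $0\le u<s$. Together with (W3), this treats $W_n\Omega^a$. The quotients of the $V$--filtration of $W_n\cO/p^r$ are $\Fr^s_*\cO$ for $s<r$, and $\Fr^s_*(\cO/\cO^{p^r})$ for $s\ge r$. The latter is an iterated extension of Frobenius pushforwards of $(\Fr_*\cO)/\cO\cong B^1$.
\end{proof}

In particular, $W_n\Omega^a_Y$ has no nonzero section with nowhere dense support. So if $E$ is an effective divisor with local equation $f$ and complement $\jmath\colon U\hookrightarrow Y$, we may identify $W_n\Omega_Y^a(E)$ with $[f]^{-1}W_n\Omega_Y^a\subseteq \jmath_*W_n\Omega^a_U$.

\subsection{Duality and traces}

By Ekedahl \cite[I.4.1]{Eke84}, $W_n\omega_Y$ placed in degree $-N$ is the dualizing complex of the scheme $W_nY$ over $W_n(k)$.

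\begin{lem}\label{duality}
Let $\pi\colon Y\to X$ be proper, with $X$ affine. Let $Z$ range over the fibres of closed points.
\begin{enumerate}
\item If $\cE$ is a vector bundle with $H^i(Y,\cE^\vee\otimes\omega_Y)=0$ for all $i>0$, then $H^j_Z(Y,\cE)=0$ for all $Z$ and all $j<N$.
\item If $z\in H^i(Y,W_n\omega_Y)$ satisfies $z\cup\xi=0$ in $H^N_Z(Y,W_n\omega_Y)$ for all $Z$ and all $\xi\in H^{N-i}_Z(Y,W_n\cO_Y)$, then $z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=\pi^{-1}(x)$, and let $I_x$ be the injective hull of $k(x)$ over $W_n\cO_{X,x}$. Apply Grothendieck duality to the proper map $W_nY\to W_nX$, and local duality at $x$ \cite[VII.3, V.6]{Har66}. For $\cF$ coherent on $W_nY$, we find that the Yoneda product followed by the trace $H^N_Z(Y,W_n\omega_Y)\to I_x$ gives an isomorphism
\[
H^{N-i}_Z(Y,\cF)\cong\Hom\bigl(\Ext^i(\cF,W_n\omega_Y),I_x\bigr).
\]
For (1), take $n=1$ and $\cF=\cE$. For (2), take $\cF=W_n\cO_Y$, and recall that a nonzero element of a module survives under some homomorphism to some $I_x$.
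\end{proof}

\begin{lem}[Gros]\label{trace}
For an alteration $g\colon Y'\to Y$ of smooth varieties, there is a morphism $Rg_*W_n\omega_{Y'}\to W_n\omega_Y$ whose composite with the pullback $g^*$ is multiplication by $\deg g$ on $W_n\omega_Y$.
\end{lem}

\begin{proof}
Take the trace of \cite[II.1.2]{Gro85}. The composite is an endomorphism of the sheaf $W_n\omega_Y$, so it can be computed on a dense open subset. We may thus assume that $g$ is finite, which is the case treated in \cite[II.4.2.9]{Gro85}.
\end{proof}

We will combine this with de Jong's theorem \cite[Theorem 4.1]{dJ96}: given a closed subset $E\subsetneq Y$, there is an alteration $g\colon Y'\to Y$ such that $Y'$ is smooth and quasi--projective and $g^{-1}(E)$ is a simple normal crossings divisor.

\section{The estimate for the Cartier operator}

\subsection{A Poincar\'e lemma with poles}

Let $D$ be an effective divisor with simple normal crossings support on a smooth variety $Y$, with local equation $f$ and complement $\jmath\colon U\hookrightarrow Y$. Let $A_n^\bullet\subseteq \jmath_*W_n\Omega^\bullet_U$ be the subalgebra generated by $W_n\Omega^\bullet_Y$ and the forms $\dlog[u]$ with $u\in \jmath_*\cO_U^\times$. This is the logarithmic de Rham--Witt complex, but we only need its definition. Both $A_n^\bullet$ and $A_n^\bullet(D)=[f]^{-1}A_n^\bullet$ are subcomplexes, and $A_n^0=W_n\cO_Y$.

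\begin{lem}\label{poincare}
Let $b\geq 0$ be such that the coefficients of $D$ are at most $p^b$. For all $n,r\geq1$, the map $A_n^\bullet/p^r\to A^\bullet_n(D)/p^r$ is injective, and $p^b$ kills the cohomology sheaves of its cokernel.
\end{lem}

\begin{proof}
\emph{Reduction to affine space.} Locally there is an \'etale map $(t_1,\dots,t_N)\colon\Spec T\to\bA^N$ with $D=\operatorname{div}(t^m)$ and $1\le m_i\le p^b$; the coordinates that do not define components of $D$ are chosen to be units. Then $A_n^\bullet$ is generated by $W_n\Omega^\bullet$ and the $\dlog[t_i]$. By (W4), the modules in the statement come from those on $\bA^N$ by the flat base change $W_nT\otimes_{W_n(k[t])}-$. Again by (W4), we can rewrite this functor as $W_nT\otimes_{W_n(k[t]),\sigma^n}-$, via $a\otimes\alpha\mapsto\sigma^n(a)\alpha$. Since $d\sigma^n(a)=0$ in $W_n\Omega^1$, the differential becomes $1\otimes d$. So it suffices to treat global sections on $\bA^N$.

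\emph{The weight decomposition.} We recall the description of the de Rham--Witt complex of $S=k[t_1^{\pm1},\dots,t_N^{\pm1}]$ from \cite[I.2.5, I.1.9.2]{Ill79}. A form of weight $w\in\bZ[1/p]^N$ is a sum $\sum_I\lambda_I\,t^w\dlog t_I$ with $\lambda_I\in W(k)[1/p]$. The differential is the usual one, $F$ acts by $\sigma$ on the coefficients and replaces $t^w$ by $t^{pw}$, and $V=pF^{-1}$. Let $\Lambda_w$ be the complex of forms $\alpha$ of weight $w$ such that $\alpha$ and $d\alpha$ have coefficients in $W(k)$. Then, with $t_i$ corresponding to $[t_i]$,
\[
W_n\Omega^\bullet_S=\bigoplus_w\Lambda_{n,w},\qquad\Lambda_{n,w}=\Lambda_w/(V^n\Lambda_{p^nw}+dV^n\Lambda_{p^nw}).
\]
Contraction $\iota_i$ with $t_i\,\partial/\partial t_i$ commutes with $V$, and satisfies Cartan's formula
\begin{equation}\label{cartan}
d\iota_i+\iota_id=w_i\quad\text{on forms of weight }w.
\end{equation}

We claim that $A^\bullet_n=\bigoplus_{w\ge0}\Lambda_{n,w}$, where weights are compared coordinatewise. The generators of $A_n^\bullet$ are sums of forms of weights $\geq0$, which gives one inclusion. Conversely, let $\alpha\in\Lambda_w$ with $w\ge0$. If $w\in\bZ^N$, it is clear that $\alpha$ maps into $A_n^\bullet$. Otherwise, choose $i$ such that $v_p(w_i)=-s<0$ is minimal. By \eqref{cartan},
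\[
\alpha=d(\iota_i\alpha/w_i)+\iota_id\alpha/w_i .
\]
Both $\iota_i\alpha/w_i$ and $\iota_id\alpha/w_i$ are $W(k)$--linear combinations of the forms $p^st^w\dlog t_I=V^s(t^{p^sw})\dlog t_I$, which map into $A_n^\bullet$. This proves the claim. Multiplying by $[t^m]^{-1}$, we get $A^\bullet_n(D)=\bigoplus_{w\ge-m}\Lambda_{n,w}$.

\emph{The homotopy.} Thus $A_n^\bullet(D)$ is the direct sum of $A_n^\bullet$ and of complexes $\Lambda_{n,w}$ with $-p^b\le w_i<0$ for some $i$. For such $w$ and $i$ we have $p^b/w_i\in\bZ_p$. Put $h=(p^b/w_i)\iota_i$. By \eqref{cartan}, $dh+hd$ equals $p^b$ in weight $w$ and $p^{b+n}$ in weight $p^nw$. So $h$ preserves $\Lambda_w$ and $\Lambda_{p^nw}$. Since $hV^n=V^nh$ and $hdV^n=p^bV^n-dV^nh$ on $\Lambda_{p^nw}$, it descends to $\Lambda_{n,w}$. Hence $p^b$ is homotopic to zero on $\Lambda_{n,w}$, and therefore also on $\Lambda_{n,w}/p^r$.
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}

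We now assume that $\pi\colon Y\to X$ is an alteration, with $X$ affine and $Y$ smooth and quasi--projective. For an effective divisor $E$ on $Y$, the sheaves
\[
P^a_n=W_n\Omega^a_Y\bigl((a+1)E\bigr)
\]
form a complex $P_n^\bullet$ by the Leibniz rule. It contains $W_n\Omega^\bullet_Y$.

\begin{lem}\label{serre}
We can choose $E$ so that $H^j_Z(Y,P^\bullet_n/p^r)=0$ for all $j<N$, all $n,r\geq1$ and all closed fibres $Z$.
\end{lem}

\begin{proof}
By Serre vanishing, there is an ample line bundle $L$ on $Y$ with $H^i(Y,\cE^\vee\otimes\omega_Y\otimes L^m)=0$ for all $i>0$, all $m\ge1$ and all basic bundles $\cE$. The coherent sheaf $\pi_*L^{-1}$ is nonzero, because $\pi$ is generically finite. As $X$ is affine, it has a nonzero section, so $L^{-1}\cong\cO_Y(E)$ with $E$ effective.

By Lemma \ref{duality}(1), $H^j_Z(Y,\cE(mE))=0$ for $j<N$ and $m\geq1$. Since $(\Fr^s_*\cE)(mE)=\Fr^s_*(\cE(p^smE))$, Lemma \ref{filtration} gives
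\[
H^j_Z(Y,P^a_n)=0=H^j_Z(Y,P^0_n/p^r)\qquad\text{for }j<N.
\]
By (W2), $p^rP_n^a$ is isomorphic to $P^a_{n-r}$, or is zero if $r\geq n$. It follows that $H^j_Z(Y,P_n^a/p^r)=0$ for $j<N-1$. Altogether $H^j_Z(Y,P_n^a/p^r)=0$ whenever $a+j<N$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Take $E$ as in Lemma \ref{serre}, and an alteration $g\colon Y'\to Y$ with $Y'$ smooth and $g^{-1}(E)$ a simple normal crossings divisor. Let $A_n^\bullet$ and $b$ be as in Lemma \ref{poincare} for the divisor $D=(N+1)g^*E$ on $Y'$. We will show that
\[
c=b(N+1)+v_p(\deg g)
\]
works. Fix $i>0$ and put $j=N-i<N$. Let $Z$ be a closed fibre, $Z'=g^{-1}(Z)$, and $\xi\in H^j_Z(Y,W_n\cO_Y)$.

Since $dF^r=p^rF^rd$, the map $\sigma^r$ defines a morphism of complexes $W_n\cO_Y\to W_n\Omega^\bullet_Y/p^r$. Pullback of forms gives a commutative diagram
\[
\begin{tikzcd}[column sep=1.6em]
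H^j_Z(Y,W_n\cO_Y)\arrow[r,"\sigma^r"]\arrow[d,"g^*\sigma^r"'] & H^j_Z(Y,W_n\Omega_Y^\bullet/p^r)\arrow[r]\arrow[d,"g^*"] & H^j_Z(Y,P_n^\bullet/p^r)\arrow[d,"g^*"]\\
H^j_{Z'}(Y',W_n\cO_{Y'}/p^r) & H^j_{Z'}(Y',A_n^\bullet/p^r)\arrow[l]\arrow[r] & H^j_{Z'}(Y',A_n^\bullet(D)/p^r),
\end{tikzcd}
\]
in which the arrow pointing left is the projection to degree zero. The upper right group vanishes by Lemma \ref{serre}. The kernel of the lower right arrow is killed by $p^{b(N+1)}$, by Lemma \ref{poincare}, since the complexes have $N+1$ terms. Therefore
\begin{equation}\label{slope}
p^{b(N+1)}\,g^*\sigma^r\xi=0\quad\text{in }H^j_{Z'}(Y',W_n\cO_{Y'}/p^r).
\end{equation}

Now let $z\in H^i(Y,W_n\omega_Y[p^r])$. The product $W_n\omega_{Y'}[p^r]\otimes W_n\cO_{Y'}\to W_n\omega_{Y'}$ factors through $W_n\omega_{Y'}[p^r]\otimes W_n\cO_{Y'}/p^r$. So \eqref{slope} shows that $p^{b(N+1)}$ kills
\[
g^*(z\cup\sigma^r\xi)=g^*z\cup g^*\sigma^r\xi\in H^N_{Z'}(Y',W_n\omega_{Y'}).
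\]
By Lemma \ref{trace}, $p^c(z\cup\sigma^r\xi)=0$ in $H^N_Z(Y,W_n\omega_Y)$. Applying $C^r$ gives $(p^cC^rz)\cup\xi=0$. As $Z$ and $\xi$ were arbitrary, Lemma \ref{duality}(2) gives $p^cC^rz=0$.
\end{proof}

\section{Witt--Grauert--Riemenschneider vanishing}

Throughout this section, $\pi\colon Y\to X$ is an alteration with $Y$ smooth.

\subsection{Vanishing at finite level}

\begin{thm}\label{finite}
There is an integer $e>0$ such that $p^e\cdot R^i\pi_*W_n\omega_Y=0$ for all $i>0$ and $n\geq1$.
\end{thm}

\begin{proof}
Since $X$ is quasi--compact, we may assume that it is affine. By de Jong's theorem and Lemma \ref{trace}, we may also assume that $Y$ is quasi--projective. Let $c$ be as in Theorem \ref{estimate}.

Put $W_\infty\omega=\varinjlim_{\up}W_n\omega_Y$. By Lemma \ref{cartier}, this sheaf has commuting surjective endomorphisms $F$ and $C$ with $FC=p$, and there are exact sequences
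\begin{equation}\label{sesinfty}
0\to W_n\omega_Y\to W_\infty\omega\xrightarrow{\ F^n\ }W_\infty\omega\to0 .
\end{equation}
Let $\cM^i=R^i\pi_*W_\infty\omega=\varinjlim R^i\pi_*W_n\omega_Y$. By \eqref{sesinfty}, $\cM^i[F^n]$ is the image of $R^i\pi_*W_n\omega_Y$. So these subsheaves are coherent on $W_nX$, and their union is $\cM^i$.

As $X$ is affine, Theorem \ref{estimate} also holds with $R^i\pi_*$ in place of $H^i$. As $p^r$ is surjective on $W_\infty\omega$, the map $R^i\pi_*(W_\infty\omega[p^r])\to\cM^i[p^r]$ is surjective. Passing to the colimit over $n$, we obtain
\begin{equation}\label{key}
p^cC^r\bigl(\cM^i[p^r]\bigr)=0\qquad\text{for all }i>0,\ r\geq1 .
\end{equation}

\emph{Step 1: there is an $s$ such that $F$ is surjective on $p^e\cM^i$ for all $e\geq s$ and $i\geq0$.}
The connecting map $\cM^i\to R^{i+1}\pi_*\omega_Y$ of \eqref{sesinfty} for $n=1$ has kernel $F\cM^i$. It sends $\cM^i[F^s]$ onto the kernel of $R^{i+1}\pi_*\omega_Y\to R^{i+1}\pi_*W_{s+1}\omega_Y$. These kernels form an increasing chain of coherent subsheaves, so they stabilize. Hence $\cM^i=\cM^i[F^s]+F\cM^i$ for large $s$. Now multiply by $p^e=C^eF^e$, which kills $\cM^i[F^s]$. Only finitely many $\cM^i$ are nonzero, so one $s$ serves for all $i$.

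\emph{Step 2: if $i>0$, then $p^e\cM^i=0$ for large $e$.}
Write $\cM=\cM^i$ and $\cS_e=(p^e\cM)[F]$. The $\cS_e$ form a decreasing chain in $\cM[F]$. They are coherent $\cO_X$--modules, since $\cS_e$ is the increasing union over $n$ of the coherent subsheaves $\cM[F]\cap p^e(\cM[F^n])$. Thus $\Supp\cS_e$ is a closed set $\Sigma$ independent of $e$, for $e$ large. As $F$ is locally nilpotent, it suffices to show that $\Sigma$ is empty.

Suppose that $x$ is the generic point of a component of $\Sigma$. For large $e$, the stalks $\cS_{e,x}$ are nonzero and of finite length. So we can choose $e\geq s$ with $\cS_{e,x}=\cS_{e+1,x}\ne0$. The group $Q=p^e\cM_x$ is then nonzero and satisfies $Q[F]\subseteq pQ$. By Step 1, it also satisfies $F(pQ)=pQ$.

These two properties give $Q[F^r]\subseteq pQ$ by induction on $r$. Indeed, if $y\in Q[F^r]$, then $Fy\in pQ$ by induction. So $Fy=Fy'$ with $y'\in pQ$, and $y-y'\in Q[F]\subseteq pQ$. Therefore $Q=pQ$, and in particular $C$ is surjective on $Q$.

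Take any $y\in Q$. Choose $r$ with $F^ry=0$, and write $y=C^rz$ with $z\in Q$. Then $p^rz=F^ry=0$, so $p^cy=p^cC^rz=0$ by \eqref{key}. Thus $Q=p^cQ=0$, a contradiction.

\emph{Step 3: conclusion.}
For $i>0$, \eqref{sesinfty} gives exact sequences
\[
\cM^{i-1}/F^n\cM^{i-1}\to R^i\pi_*W_n\omega_Y\to\cM^i .
\]
The left term is killed by $p^s$ by Step 1. The right term is killed by a power of $p$ by Step 2. Neither bound depends on $n$.
\end{proof}

\subsection{Passing to the limit}

To control a $\varprojlim^1$, we use Gabber's lemma (\cite[Lemma 13.1]{Gab04}, \cite[Proposition 2.14]{BB11}). It says that if $M$ is a finite module over a finitely generated $k$--algebra, and $C\colon M\to M$ is additive with $C(a^pm)=aC(m)$, then the images of the powers of $C$ stabilize.

\begin{prop}\label{limit}
If $e$ is as in Theorem \ref{finite}, then $p^e\cdot R^i\pi_*W\omega_Y=0$ for all $i>0$.
\end{prop}

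\begin{proof}
It suffices to show that $p^e$ kills $H=H^i(Y,W\omega_Y)$ when $X$ is affine. The $W_n\omega_Y$ are quasi--coherent and their transition maps are surjective, so
\[
R\Gamma(Y,W\omega_Y)=R\varprojlim R\Gamma(Y,W_n\omega_Y).
\]
In particular $H$ is derived $p$--complete, and so it has no nonzero $p$--divisible subgroup \cite[Tag 091N]{Stacks}.

Fix $m=e+1$. As $n$ varies, the sequences \eqref{ses} form an inverse system with transition maps $R$, $R$ and $C$. In the limit we get an exact triangle
\[
R\Gamma(Y,W\omega_Y)\xrightarrow{\ p^m\ }R\Gamma(Y,W\omega_Y)\to R\varprojlim_C R\Gamma(Y,W_m\omega_Y)\xrightarrow{\ +1\ }.
\]
Filter $H^{i-1}(Y,W_m\omega_Y)$ by the images of the groups $H^{i-1}(Y,W_u\omega_Y)$ for $u\leq m$. This filtration is stable under $C$, and by \eqref{ses} its quotients are finite $\cO(X)$--modules. By Gabber's lemma, $\varprojlim^1_C$ vanishes on each quotient, and hence on $H^{i-1}(Y,W_m\omega_Y)$.

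The triangle therefore embeds $H/p^{e+1}H$ into $\varprojlim_CH^i(Y,W_m\omega_Y)$, which is killed by $p^e$. So $p^eH=p^{e+1}H$. This subgroup is $p$--divisible, hence zero.
\end{proof}

Theorem \ref{finite} and Proposition \ref{limit} together prove Theorem \ref{main}.

\end{document}
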